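\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\tais}{\mathcal{T}}
\newcommand{\shom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\chow}{CH}

\title{Resolutions by vector bundles\\ which are stable for every polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

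\begin{document}
\maketitle

\begin{abstract}
We prove that on a smooth projective variety of dimension at least two, every coherent sheaf has a resolution in which every term is a slope stable vector bundle, and whose length is the homological dimension of the sheaf (one, if the sheaf is locally free). Over an uncountable field the terms can be taken stable for all polarizations at once. This may cost one more step, and only for torsion sheaves of homological dimension one.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field $\kk$ of any characteristic, and let $H$ be a very ample divisor on it. Mistretta \cite[Theorem 3.1]{mis} proved that an ideal sheaf $\ii_Z$ has a resolution of length $n-1$ whose last term is an $H$-stable vector bundle and whose other terms have the form $V_i\otimes\oo_X(-m_iH)$. He deduced that stable bundles generate the rational Chow ring, the Grothendieck group and the derived category.

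Our main result (Theorem \ref{main}) is that \emph{every} coherent sheaf $F$ has a resolution
$$0\to E_\ell\to\dots\to E_1\to E_0\to F\to 0$$
in which \emph{every} $E_i$ is a stable vector bundle. The length can be any $\ell\geq 1$ allowed by the homological dimension of $F$, and the ranks can be prescribed, subject to explicit inequalities.

If $\kk$ is uncountable, the polarization disappears from the statement. Call a bundle \emph{totally stable} if it is slope stable for every ample divisor. Then all the $E_i$ can be taken totally stable, unless $\ell=1$ and $F$ is a torsion sheaf. More precisely, it is enough that $c_1(F)$ be divisible by the greatest common divisor of the ranks. On $(\pp^1)^n$ this condition is also necessary, and the exception really occurs. Over $\mathbb C$, the bundles that we construct carry a Hermite--Einstein metric with respect to every K\"ahler metric on $X$.

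Resolutions of the shape considered in \cite{mis} also exist for every coherent sheaf, with the same freedom of length and ranks (Theorem \ref{split}). For an ideal sheaf of codimension at least two and $\kk$ uncountable, their last term can be taken totally stable.

As consequences, every object of the bounded derived category is a complex of stable bundles, and every class in $K(X)$ is a difference of two stable bundles; both hold with totally stable bundles if $\kk$ is uncountable. Bundles of rank at most $n$ suffice to generate $K(X)$ and the rational Chow ring, and this bound is sharp in every dimension.

We do not know whether the resolutions by totally stable bundles exist over countable fields. We do prove that totally stable bundles generate $K(X)$ and the derived category over every $\kk$ other than $\overline{\mathbb F}_p$, in particular over $\overline{\qq}$ (Proposition \ref{count}).

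The closest earlier results, besides \cite{mis}, concern a fixed polarization. Maruyama \cite[Appendix]{mar} showed that there are stable bundles of every rank $r\geq n$ with given $c_1$ and arbitrarily large $c_2\cdot H^{n-2}$. The use of elementary transformations to produce stable bundles is his, and Proposition \ref{elem}(i) is a variant of his construction. The kernel of the evaluation map of all sections of a large twist of a torsion free sheaf of rank one is stable, by Ein, Lazarsfeld and Mustopa \cite{elm} for line bundles on surfaces and by Rekuski \cite{rek} in general. For torsion free sheaves of any rank on a surface, Mondal \cite{mon} proved that this happens exactly when the sheaf is Gieseker stable. Thus complete linear systems are not suited to arbitrary sheaves.

To control all polarizations at once, we let a bundle degenerate to a sheaf which, outside a subset of codimension two, is a sum of copies of one line bundle. We first do this for the elementary transformations of a single bundle, and then for all the terms of a complex. The last section treats resolutions by sums of line bundles.

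\subsection{Notations}

We write $F(m)=F\otimes\oo_X(mH)$, and $\hd F$ for the homological dimension of $F$. First Chern classes are taken in $\Pic(X)$. Degrees, slopes and the word \emph{stable} refer to slope stability for $H$; since this notion does not change when $H$ is replaced by a multiple, very ampleness is no restriction. Stability is an open condition in flat families (cf. \cite[\S 2.3]{hl}).

For a point $x$ of the scheme $X$, we denote by $\dim x$ the dimension of its closure and by $F|_x=F\otimes\kappa(x)$ the fibre of $F$. An open subset of $X$ is \emph{big} if its complement has codimension at least two. \emph{Very general} means outside a countable union of proper closed subsets.

We often use the following \emph{dimension count}. Let $E$ and $G$ be locally free of ranks $e$ and $q$ on a variety $Y$, and let $W$ be a finite dimensional space of maps $E\to G$ which generates $\shom(E,G)$. For a general element of $W$ and $j<\min(e,q)$, the locus where the rank is at most $j$ is empty or has codimension at least $(e-j)(q-j)$. This follows by computing the dimension of the incidence variety in $Y\times W$, and holds in every characteristic.

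\section{Elementary transformations of a vector bundle}

We say that a map of vector bundles $d\colon E\to E'$ is \emph{nondegenerate} if
$$\rk(d|_x)\geq\dim x\qquad\text{for every point }x\in X.$$
For example, the identity of a bundle of rank at least $n$ is nondegenerate. Given a line bundle $M$ and an integer $m$, consider the vector space
$$T=H^0(X,M)\times\Hom(E',\oo_X(m)).$$
For $(f,\phi)\in T$ with $f\neq0$, let $D$ be the divisor of $f$, and let $E_{f,\phi}$ be the kernel of the map $E\to\oo_D(m)$ induced by $\phi d$.

\begin{prop}\label{elem}
Let $d\colon E\to E'$ be injective and nondegenerate, let $r=\rk E$, and fix a line bundle $M_0$. For $M=M_0(j)$ with $j\gg0$, and for $m\gg0$ depending on $j$, the following hold.
\begin{enumerate}
\item[(i)] For general $(f,\phi)\in T$, the sheaf $E_{f,\phi}$ is a stable vector bundle.
\item[(ii)] If $\kk$ is uncountable and $c_1(E)-c_1(M)\in r\Pic(X)$, then for very general $(f,\phi)\in T$ it is totally stable.
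\end{enumerate}
\end{prop}

\subsection{Proof of the proposition}

We need three lemmas.

\begin{lem}\label{onto}
Let $d\colon E\to E'$ be nondegenerate, not necessarily injective, let $M$ be very ample, and let $f\in H^0(X,M)$ be general. If $E'^\vee(m)$ is globally generated and $\phi$ is general, then $\phi d\colon E\to\oo_D(m)$ is surjective. Whenever this map is surjective, $E_{f,\phi}$ is a vector bundle with first Chern class $c_1(E)-c_1(M)$.
\end{lem}

\begin{proof}
The locus $Y_i$ where $d$ has rank exactly $i$ has dimension at most $i$, so $D\cap Y_i$ is empty or has dimension less than $i$. The vanishing of $\phi d$ at a point of $Y_i$ imposes $i$ linear conditions on $\phi$. Hence a general $\phi d$ vanishes nowhere on $D$. Finally, the projection to $E$ identifies the kernel of
\begin{equation}\label{fam}
(\phi d,f)\colon E\oplus M^{-1}(m)\to\oo_X(m)
\end{equation}
with $E_{f,\phi}$, and (\ref{fam}) is surjective exactly where $E\to\oo_D(m)$ is.
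\end{proof}

\begin{lem}\label{maxrank}
Let $D$ be a prime divisor with generic point $\eta$, let $d\colon E\to E'$ be a map of vector bundles with $d|_\eta$ injective, let $Q$ be a coherent sheaf, and let $c\in\mathbb R$. For $m\gg0$, a general $\phi\colon E'\to Q(m)$ has the following property: for every saturated $S\subset E$ with $0<\rk S<\rk E$ and $\mu(S)\geq c$, the map $S|_\eta\to Q(m)|_\eta$ induced by $\phi d$ has maximal rank.
\end{lem}

\begin{proof}
The torsion free quotients $E/S$ have slope bounded above, so they form a bounded family by Grothendieck's lemma \cite[Lemma 1.7.9]{hl}. They are therefore parametrized by a scheme $\Sigma$ of finite type, open in a finite union of Quot schemes. Fix $\nu>\dim\Sigma$. Since $H$ is very ample, for $m\gg0$ the sections of $E'^\vee\otimes Q(m)$ take arbitrary values at any $\nu$ distinct closed points.

Let $D^\circ\subset D$ be a dense open set on which $Q|_D$ is locally free and $d$ is injective on fibres. The triples $(S,\phi,x)$, with $x\in D^\circ$, such that $E/S$ is locally free at $x$ and $S|_x\to Q(m)|_x$ has maximal rank form an open set. Hence the pairs $(S,\phi)$ for which the rank at $\eta$ is not maximal form a closed subset $B$ of $\Sigma\times\Hom(E',Q(m))$.

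Given $S$, choose $\nu$ closed points $x_i\in D^\circ$ where $E/S$ is locally free. The space $\Hom(E',Q(m))$ surjects onto $\bigoplus_i\Hom(S|_{x_i},Q(m)|_{x_i})$, so the fibre of $B$ over $S$ has codimension at least $\nu$. Thus $B$ does not dominate $\Hom(E',Q(m))$.
\end{proof}

The next lemma deals with all polarizations together.

\begin{lem}\label{spec}
Assume that $\kk$ is uncountable. Let $T$ be an irreducible variety, $U\subset X\times T$ an open set all of whose fibres $U_t$ are big, and $\mathcal K$ a vector bundle of rank $r$ on $U$. Suppose that $\mathcal K_{t_0}\cong L^{\oplus r}|_{U_{t_0}}$ for some $t_0\in T(\kk)$ and some $L\in\Pic(X)$. Then for very general $t$ and every subsheaf $S\subset\mathcal K_t$ of rank $s>0$, the class $sc_1(L)-c_1(S)$ is numerically equivalent to an effective divisor, possibly zero.

Consequently, if for such a $t$ the bundle $\mathcal K_t$ extends to a stable bundle $K$ on $X$ with $c_1(K)=rc_1(L)$, then $K$ is totally stable.
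\end{lem}

\begin{proof}
We may assume $\dim T>0$. The data descend to a countable algebraically closed subfield $k_0\subset\kk$; let $X_0$ and $T_0$ be the models of $X$ and $T$. A very general $t$ lies over the generic point of $T_0$.

Let $N$ be the line bundle on $X$ which extends $(\det S)^{-1}$. The inclusion of $S$ gives a nonzero section $\sigma$ of $\bigwedge^s\mathcal K_t\otimes N$ on $U_t$. Both $N$ and $\sigma$ are defined over a finitely generated extension $k'\subset\kk$ of $k_0(T_0)$. There is a discrete valuation ring $R$ with fraction field $k'$ which dominates $\oo_{T_0,t_0}$ \cite[7.1.7]{ega}. Let $\kappa$ be its residue field.

The scheme $X_R=X_0\times_{k_0}\Spec R$ is regular, so $N$ extends to a line bundle $\mathcal N$ on it. Let $U_R\subset X_R$ be the preimage of $U$. Its closed fibre $U_\kappa$ is an integral divisor, defined by a uniformizer of $R$. After multiplication by a suitable power of this uniformizer, $\sigma$ extends to a section of $\bigwedge^s\mathcal K\otimes\mathcal N$ on $U_R$ which is not zero on $U_\kappa$. On $U_\kappa$ this bundle is a sum of copies of $L^{\otimes s}\otimes\mathcal N_\kappa$. As $U_\kappa$ is big, $L^{\otimes s}\otimes\mathcal N_\kappa$ has a nonzero section on $X_\kappa$.

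The line bundle $L^{\otimes s}\otimes\mathcal N$ defines a morphism from $\Spec R$ to one connected component of the Picard scheme of $X_0$. In this component the line bundles with a nonzero section form a closed set, which we have just shown to be nonempty. It therefore has a $k_0$-point $\oo_{X_0}(\Gamma)$, with $\Gamma$ effective. Over $\kk$, the line bundle $L^{\otimes s}\otimes N$ is algebraically equivalent to $\oo_X(\Gamma)$. This proves the first assertion.

For the second, let $S\subset K$ have rank $0<s<r$. Then $sc_1(K)-rc_1(S)$ is numerically equivalent to $r\Gamma$, and $\Gamma\neq0$ because $K$ is stable. Hence $\Gamma\cdot A^{n-1}>0$ for every ample divisor $A$.
\end{proof}

\begin{rmk}
Over $\mathbb C$, the last inequality holds with any K\"ahler class in place of $A$. By the theorem of Uhlenbeck and Yau \cite{uy}, the bundles obtained from Lemma \ref{spec} have a Hermite--Einstein metric for every K\"ahler metric on $X$.
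\end{rmk}

\begin{proof}[Proof of Proposition \ref{elem}]
(i) Note that $r\geq n\geq2$. Take $j$ so large that $M$ is very ample and
\begin{equation}\label{large}
\deg M>r(r-1)\bigl(\mu_{\max}(E)-\mu(E)\bigr).
\end{equation}
By (\ref{fam}), the bundles $E_{f,\phi}$ form a flat family over the open subset of $T$ where $f\neq0$ and $E\to\oo_D(m)$ is surjective. So it suffices to find one stable member.

Fix a general $f$. Then $D$ is smooth and irreducible, and $d$ is injective on the fibre at its generic point. Put $c=\mu(E)-\deg M/r$, which is the slope of $E_{f,\phi}$. For $m\gg0$, choose $\phi$ satisfying Lemma \ref{onto}, and Lemma \ref{maxrank} with $Q=\oo_X$.

Let $S'\subset E_{f,\phi}$ have rank $0<s<r$, and let $S$ be its saturation in $E$. If $\mu(S)<c$, then $\mu(S')<c$. Otherwise $S$ maps onto a nonzero subsheaf of $\oo_D(m)$, which has degree $\deg M$. Using (\ref{large}) we obtain
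$$\mu(S')\leq\mu(S)-\frac{\deg M}{s}\leq\mu_{\max}(E)-\frac{\deg M}{r-1}<c.$$

(ii) Write $M=\det(E\otimes L)$. Increasing $j$ by $r$ replaces $L$ by $L(1)$, so for $j\gg0$ we may assume that $E\otimes L$ is globally generated. Take a general map
$$\sigma\colon (L^{-1})^{\oplus r}\to E,$$
and let $D_0$ be the divisor of $f_0=\det\sigma\in H^0(X,M)$. By the dimension count, $\sigma$ has corank one at each generic point of $D_0$. Moreover no component of $D_0$ lies in the proper closed set $Y$ where $d$ fails to be injective on fibres.

The adjugate of $\sigma$ is a map $E\to(L^{-1}\otimes M)^{\oplus r}$. It is nonzero at the generic points of $D_0$, and its composition with $\sigma$ is multiplication by $f_0$. A general linear combination of its components is thus a map $\psi\colon E\to L^{-1}\otimes M$ which is nonzero at the generic points of $D_0$, and such that $f_0$ divides $\psi\sigma$.

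Let $J\subset\oo_X$ be the annihilator of the cokernel of $d^\vee\colon E'^\vee\to E^\vee$; its zero set is $Y$. For $m\gg0$ there is a section $h$ of $J\otimes L\otimes M^{-1}(m)$ which is nonzero at the generic points of $D_0$. Then $h\psi$ is a section of $(\operatorname{im}d^\vee)(m)$. Since $H^1(X,(\ker d^\vee)(m))=0$ for $m\gg0$, we have $h\psi=\phi_0d$ for some $\phi_0\colon E'\to\oo_X(m)$.

Let $U\subset X\times T$ be the open set where (\ref{fam}) is surjective, and let $\mathcal K$ be the kernel on $U$. For $t_0=(f_0,\phi_0)$ the set $U_{t_0}$ is big. On this set the bundle $\mathcal K_{t_0}=E_{f_0,\phi_0}$ contains the image of $\sigma$. The inclusions of these two bundles in $E$ have determinants with the same divisor $D_0$, so $\mathcal K_{t_0}\cong(L^{-1})^{\oplus r}$ on $U_{t_0}$. Replace $T$ by the open set where $U_t$ is big. Since $c_1(E_{f,\phi})=-rc_1(L)$ for general $(f,\phi)$, Lemma \ref{spec} and (i) give the result.
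\end{proof}

\subsection{The Grothendieck group and the Chow ring}

\begin{cor}\label{kth}
Let $\xi\in K(X)$, and let $r,r'\geq n$ be integers with $r-r'=\rk\xi$. Then $\xi=[E]-[E']$ for some stable bundles $E$ and $E'$ of ranks $r$ and $r'$. If $\kk$ is uncountable and $c_1(\xi)\in\gcd(r,r')\Pic(X)$, both can be taken totally stable.
\end{cor}

\begin{proof}
Write $\xi=[V]-[V']$ with bundles of ranks at least $r$ and $r'$. If $\rk V>r$, both ranks exceed $n$. By the dimension count, both bundles then contain $\oo_X(-a)$ as a subbundle for $a\gg0$, and we may pass to the quotients. So we can assume that the ranks are $r$ and $r'$.

Apply Proposition \ref{elem} to the identities of $V$ and $V'$, with the same $M$, $m$ and $f$. This subtracts $[\oo_D(m)]$ from both classes. Under the divisibility hypothesis there is an $M_0$ with $c_1(V)-c_1(M_0)\in r\Pic(X)$ and $c_1(V')-c_1(M_0)\in r'\Pic(X)$. Taking for $j$ a large multiple of $rr'$, we can use (ii) for both bundles.
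\end{proof}

The divisibility hypothesis can always be met: take $r=r'=n$ if $\rk\xi=0$ and $c_1(\xi)=0$, and take $r'$ a large prime if $\rk\xi\neq0$. If $\rk\xi=0$ and $c_1(\xi)\ne0$, it can fail, and Lemma \ref{lines} below shows that it cannot be dropped; in that case we apply the corollary to $\xi-[\det\xi]+[\oo_X]$. In particular $K(X)$ is generated by line bundles and stable bundles of rank $n$, which can be taken totally stable if $\kk$ is uncountable. The Chern characters of these bundles span $\chow^*(X)_\qq$. There is also an integral statement.

\begin{cor}
Let $z\in\chow^p(X)$ with $p\geq2$. There are stable bundles $E$ and $E'$ of rank $n$, totally stable if $\kk$ is uncountable, such that
$$c_i(E)=c_i(E')\ \text{ for } i<p,\qquad c_p(E)-c_p(E')=(p-1)!\,z.$$
\end{cor}

\begin{proof}
For a subvariety $Z$ of codimension $p$, one has $c_i(\oo_Z)=0$ for $0<i<p$ and $c_p(\oo_Z)=(-1)^{p-1}(p-1)!\,[Z]$ \cite[Example 15.3.1]{ful}. If $z=\sum a_j[Z_j]$, apply Corollary \ref{kth} to $\xi=(-1)^{p-1}\sum a_j[\oo_{Z_j}]$ with $r=r'=n$.
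\end{proof}

\begin{rmk}
The rank $n$ cannot be lowered, even if stability is not required. Let $X\subset\pp^{n+1}_{\mathbb C}$ be a general hypersurface of degree $n+2$. Voisin \cite{voi} proved that the product of two cycles of positive complementary codimensions on $X$ lies in $\qq H^n\subset\chow^n(X)_\qq$. If a bundle has rank less than $n$, then $c_n=0$, so $\mathrm{ch}_n$ is a combination of such products. On the other hand $\chow^n(X)_\qq\neq\qq H^n$, because $h^{n,0}(X)\neq0$ \cite{roi}.
\end{rmk}

\section{The general case}

Let now $F$ be a nonzero coherent sheaf, and put $\beta_i(x)=\dim\Tor_i^{\oo_{X,x}}(F_x,\kappa(x))$.

\begin{dfn}
Let $\ell\geq\max(1,\hd F)$. A sequence of integers $(r_0,\dots,r_\ell)$ is \emph{admissible} for $F$ if $\sum(-1)^ir_i=\rk F$ and
$$t_i(x):=\sum_{j=i}^{\ell}(-1)^{j-i}\bigl(r_j-\beta_j(x)\bigr)\geq\dim x\qquad\text{for all }x\in X,\ 1\leq i\leq\ell.$$
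\end{dfn}

In a locally free resolution with ranks $r_i$, the number $t_i(x)$ is the rank of the $i$-th differential at $x$. So admissibility says that the differentials are nondegenerate. The $\beta_i$ are bounded, hence the sequence
\begin{equation}\label{ranks}
r_i=s_i+s_{i+1},\qquad s_0=\rk F,\quad s_{\ell+1}=0,
\end{equation}
is admissible as soon as $s_1,\dots,s_\ell$ are large enough. For the ideal of a reduced finite subset of a surface, $(3,2)$ is already admissible.

\begin{thm}\label{main}
For every $\ell\geq\max(1,\hd F)$ there is a resolution
$$0\to E_\ell\to\dots\to E_1\to E_0\to F\to0$$
by stable vector bundles. If $\kk$ is uncountable, and if $\ell\geq2$ or $\rk F>0$, all the $E_i$ can be taken totally stable.

More precisely, let $(r_0,\dots,r_\ell)$ be admissible for $F$.
\begin{enumerate}
\item[(i)] There is a resolution of $F$ by stable bundles of ranks $r_i$.
\item[(ii)] If $\kk$ is uncountable and $c_1(F)\in\gcd(r_0,\dots,r_\ell)\Pic(X)$, there is a resolution of $F$ by totally stable bundles of ranks $r_i$.
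\end{enumerate}
\end{thm}

\subsection{Proof of the theorem}

We first construct a resolution with the given ranks, by the usual argument of Forster--Swan type.

\begin{lem}\label{generic}
Let $(r_0,\dots,r_\ell)$ be admissible, and put $G_0=F$. Successively for $i=0,\dots,\ell-1$, and for every $m_i\gg0$, a general map $\oo_X(-m_i)^{\oplus r_i}\to G_i$ is surjective; let $G_{i+1}$ be its kernel. Then $r_i-\dim G_i|_x\geq\dim x$ for all $x$ and $i<\ell$, and $G_\ell$ is a vector bundle of rank $r_\ell$.
\end{lem}

\begin{proof}
Define $t_0(x)$ by the same formula as the other $t_i(x)$. It vanishes, since $\sum(-1)^j\beta_j(x)=\rk F$. We show by induction that $\dim G_i|_x=\beta_i(x)+t_i(x)$, which is clear for $i=0$.

If this holds for some $i<\ell$, then $r_i-\dim G_i|_x=t_{i+1}(x)\geq\dim x$. So the locus where $G_i$ has fibre dimension $q$ has dimension at most $r_i-q$. If $G_i(m_i)$ is globally generated, a general map fails to be surjective on this locus in codimension at least $r_i-q+1$, that is, nowhere. The exact sequence
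$$0\to\Tor_{i+1}(F_x,\kappa(x))\to G_{i+1}|_x\to\kappa(x)^{r_i}\to G_i|_x\to0$$
gives the formula for $i+1$. Finally $\dim G_\ell|_x=r_\ell$ for all $x$.
\end{proof}

Next we make the terms stable, without changing their ranks.

\begin{prop}\label{stabilize}
Let $E_\ell\xrightarrow{d_\ell}\dots\xrightarrow{d_1}E_0$, with $\ell\geq1$, be a complex of vector bundles of ranks $r_i$. Suppose that all the $d_i$ are nondegenerate and that $d_\ell$ is injective. Then $E_\bullet$ has a quasi-isomorphic subcomplex whose terms are stable bundles of ranks $r_i$. If $\kk$ is uncountable and
$$\sum(-1)^ic_1(E_i)\in\gcd(r_0,\dots,r_\ell)\Pic(X),$$
the terms can be taken totally stable.
\end{prop}

\begin{proof}
Let $D$ be the divisor of a section $f$ of a line bundle, and let $\phi\colon E_{i-1}\to\oo_X(m)$ be such that $\phi d_i$ maps $E_i$ onto $\oo_D(m)$. Replace $E_{i-1}$ and $E_i$ by the kernels of their maps to $\oo_D(m)$, and keep the other terms. Since $d_id_{i+1}=0$, we obtain a subcomplex of vector bundles. The quotient is the acyclic complex $\oo_D(m)\xrightarrow{\mathrm{id}}\oo_D(m)$, so the inclusion is a quasi-isomorphism. We call this a \emph{modification of $d_i$}.

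A quasi-isomorphism of bounded complexes of vector bundles remains one on the fibres at each point. The ranks of the differentials at a point are determined by the ranks of the terms and by the homology of the fibre. Hence all differentials remain nondegenerate after a modification. Clearly $d_\ell$ remains injective.

We modify $d_1,d_2,\dots,d_\ell$ in this order. At the $i$-th step we take a line bundle $M_i$, twisted by a sufficiently large multiple of $H$, then $m\gg0$, then a general pair $(f,\phi)$. The modification is defined, by Lemma \ref{onto}. By Proposition \ref{elem}(i), applied to the identity of the current term of degree $i-1$, the new term of degree $i-1$ is stable. Later steps do not change it. At the last step we apply the proposition also to the injective map $d_\ell$. The space of pairs $(f,\phi)$ is the same for both applications, so the terms of degrees $\ell-1$ and $\ell$ become stable together.

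The final term of degree $i$ has first Chern class $c_1(E_i)-c_1(M_i)-c_1(M_{i+1})$, where $M_0=M_{\ell+1}=\oo_X$. If this class lies in $r_i\Pic(X)$ for every $i$, we can use Proposition \ref{elem}(ii) with very general pairs, and all the terms are totally stable. To arrange this, write
$$\sum(-1)^ic_1(E_i)=\sum(-1)^ir_i\lambda_i,\qquad\lambda_i\in\Pic(X).$$
Put $\delta_0=0$ and $\delta_{i+1}=c_1(E_i)-r_i\lambda_i-\delta_i$ for $0\leq i\leq\ell$. Then $\delta_{\ell+1}=0$. It suffices to take $c_1(M_i)=\delta_i+j_iH$ for $1\leq i\leq \ell$, where $j_i$ is a large multiple of $r_0\cdots r_\ell$, chosen at the $i$-th step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The resolution of Lemma \ref{generic} satisfies the hypotheses of Proposition \ref{stabilize}. This gives (i) and (ii). For the first assertions use the ranks (\ref{ranks}), with $s_\ell$ a large prime. If $\ell\geq2$, take it larger than $r_0=s_0+s_1$. If $\ell=1$ and $\rk F>0$, take it larger than $\rk F$. In both cases $\gcd(r_0,r_\ell)=1$.
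\end{proof}

\subsection{Necessity of the hypotheses}

No locally free resolution of $F$ is shorter than $\hd F$, and a resolution of length zero by a stable bundle exists only if $F$ is one. The remaining hypotheses of the theorem, apart from admissibility and the assumption on the field, are explained by the following lemma.

\begin{lem}\label{lines}
If $E$ is a totally stable bundle of rank $r$ on $X=(\pp^1)^n$, then $c_1(E)\in r\Pic(X)$.
\end{lem}

\begin{proof}
Let $H_i$ be the pull-back of a point from the $i$-th factor. For $u\to\infty$, the $(n-1)$-th power of the ample class $H_1+u(H_2+\dots+H_n)$ tends, after rescaling, to the class $\gamma=H_2\cdots H_n$ of a fibre of the projection $X\to(\pp^1)^{n-1}$. Hence $E$ is semistable with respect to $\gamma$. The restriction of $E$ to the generic fibre is a sum of line bundles, and each of them extends to a subsheaf of $E$. So they all have the same degree, and $r$ divides $c_1(E)\cdot\gamma$. The same holds for the other projections.
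\end{proof}

Thus on $(\pp^1)^n$ the divisibility condition in Theorem \ref{main}(ii) is necessary. Consider also $F=\oo_{H_1}\oplus\oo_{H_2}$, which has homological dimension one. In a resolution of length one by totally stable bundles, the two ranks would be equal and would divide the primitive class $H_1+H_2$. Then $F$ would be a quotient of a line bundle, which is false along $H_1\cap H_2$. So the case of torsion sheaves with $\ell=1$ has to be excluded.

\subsection{Complexes of stable vector bundles}

\begin{cor}
Every object of $\mathcal D^b(X)$ is isomorphic to a bounded complex of stable vector bundles, which can be taken totally stable if $\kk$ is uncountable. If the object is represented by a complex of vector bundles in $\ell\geq2$ consecutive degrees, then $\ell+1$ terms suffice.
\end{cor}

\begin{proof}
Up to a shift, represent the object by $E_{\ell-1}\to\dots\to E_0$. For $1\leq i\leq\ell$ add the complex $\oo_X^{\oplus s_i}\xrightarrow{\mathrm{id}}\oo_X^{\oplus s_i}$ in degrees $i$ and $i-1$, where $s_i\geq n$ and $s_\ell$ is a prime larger than $\rk E_0+s_1$. Now apply Proposition \ref{stabilize}.
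\end{proof}

The additional term is needed in general. Suppose that a map $d\colon E_1\to E_0$ of stable bundles had kernel and cokernel both isomorphic to $\oo_X^{\oplus2}$. Then $d\neq0$ and $\mu(E_1)>0>\mu(E_0)$, which is impossible. So $\oo_X^{\oplus2}\oplus\oo_X^{\oplus2}[1]$ needs three terms.

\section{Resolutions by sums of line bundles}

We now return to resolutions of the shape used in \cite{mis}.

\begin{thm}\label{split}
Let $F$ be a nonzero coherent sheaf, and let $(r_0,\dots,r_\ell)$ be admissible for $F$.
\begin{enumerate}
\item[(i)] There is a resolution
$$0\to E\to\oo_X(-m_{\ell-1})^{\oplus r_{\ell-1}}\to\dots\to\oo_X(-m_0)^{\oplus r_0}\to F\to0$$
in which $E$ is a stable vector bundle of rank $r_\ell$.
\item[(ii)] Suppose that $\kk$ is uncountable, that $\ell\geq2$ or $F$ is torsion free, and that
$$c_1(F)\in\gcd(r_0,\dots,r_{\ell-1})\,\zz H+r_\ell\Pic(X).$$
Then $E$ can be taken totally stable.
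\end{enumerate}
\end{thm}

Part (i) for $F=\ii_Z$ and $\ell=n-1$ contains \cite[Theorem 3.1]{mis}. Part (ii) applies to $\ii_Z$ whenever $Z$ has codimension at least two. By Lemma \ref{lines}, its condition on $c_1(F)$ is necessary on $(\pp^1)^n$.

\subsection{Proof of the theorem}

Only the last step of the resolution needs attention.

\begin{prop}\label{kernel}
Let $G\neq0$ be a coherent sheaf of rank $\rho$ with $\hd G\leq1$. Let $v=\rho+r$ be an integer such that $v-\dim G|_x\geq\dim x$ for all $x\in X$. For $m\gg0$ the following hold.
\begin{enumerate}
\item[(i)] A general map $\phi\colon\oo_X^{\oplus v}\to G(m)$ is surjective, and its kernel is a stable vector bundle of rank $r$.
\item[(ii)] If $\kk$ is uncountable, $G$ is torsion free and $c_1(G(m))\in r\Pic(X)$, then the kernel of a very general map is totally stable.
\end{enumerate}
\end{prop}

We shall use two auxiliary constructions. The first is a well known fact about the projective line.

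\begin{lem}\label{pone}
For $\rho,r\geq1$, $v=\rho+r$ and $b\geq0$, there is an exact sequence on $\pp^1$
\begin{equation}\label{bal}
0\to B=\bigoplus_{j=1}^{r+1}\oo(-e_j)\to\oo^{\oplus v}\to\oo(b)^{\oplus(\rho-1)}\to0,\qquad e_j\leq\frac{(\rho-1)b}{r+1}+1.
\end{equation}
\end{lem}

\begin{proof}
Put $Q=\oo(b)^{\oplus(\rho-1)}$. A general map $\oo^{\oplus v}\to Q$ is surjective; let $B$ be its kernel. We have $\Ext^1(Q,Q)=0$, and $\Ext^1(B,\oo)=0$ since the summands of $B$ have degree at most zero. So the Kodaira--Spencer map
$$\Hom(\oo^{\oplus v},Q)\to\Hom(B,Q)\to\Ext^1(B,B)$$
is surjective, and the family of kernels is versal. A bundle with two summands whose degrees differ by at least two deforms to one with fewer endomorphisms. Hence the $e_j$ of a general kernel differ by at most one.
\end{proof}

The second is the degeneration of an extension $0\to G'\to G\to G''\to0$, on $X$ or on a curve, to the split one. For $\tau\in\mathbb A^1$ put
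\begin{equation}\label{degen}
\mathcal G_\tau=\{(g,g'')\in G\oplus G''\mid g\text{ maps to }\tau g''\}.
\end{equation}
These sheaves form a flat family $\mathcal G$, with $\mathcal G_0=G'\oplus G''$, and the first projection identifies $\mathcal G_\tau$ with $G$ for $\tau\neq0$. If $H^1(G'(m))=0$, the pairs $(\tau,\phi)$ with $\phi\colon\oo^{\oplus v}\to\mathcal G_\tau(m)$ form a vector bundle $T$ over $\mathbb A^1$. In particular $T$ is irreducible, and its part over $\tau\neq0$ is $\mathbb G_m\times\Hom(\oo^{\oplus v},G(m))$.

\begin{proof}[Proof of Proposition \ref{kernel}]
A general $\phi$ is surjective, as in Lemma \ref{generic}. Its kernel $E$ is locally free because $\hd G\leq1$. Note that $r\geq n$.

\medskip
\emph{Proof of} (i) \emph{when $\rho=0$.} Here $G$ is pure of codimension one, and $\deg E=-\deg G<0$ does not depend on $m$. Let $D$ be a component of the support of $G$, with ideal $I$ and generic point $\eta$. For $j\geq0$ the sheaf $Q_j=(I^jG/I^{j+1}G)\otimes\oo_X(jD)$ is a quotient of $G$. The numbers $q_j=\dim Q_j|_\eta$ are at most $r-(n-1)<r$, and their sum is the length of $G_\eta$.

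For $m\gg0$ the space $\Hom(\oo_X^{\oplus r},G(m))$ surjects onto $\Hom(\oo_X^{\oplus r},Q_j(m))$. We may therefore assume that $\phi$ satisfies Lemma \ref{maxrank}, with $c=\mu(E)$, for the finitely many pairs $(D,j)$ with $q_j>0$.

Let $S'\subset E$ have rank $0<s<r$, and let $S$ be its saturation in $\oo_X^{\oplus r}$. If $\mu(S)<c$, then $\mu(S')<c$. Otherwise $I^j\phi(S)/I^{j+1}\phi(S)$ has dimension at least $\min(s,q_j)$ at $\eta$. The length of $\phi(S)_\eta$ is thus at least
$$\sum_j\min(s,q_j)>\frac sr\sum_jq_j.$$
Summing over $D$, and using $\deg S\leq0$, we get $\deg S'\leq\deg S-\deg\phi(S)<-\frac sr\deg G$. So $E$ is stable.

\medskip
\emph{Proof of} (i) \emph{when $\rho\geq1$.} As in \cite{mis}, we restrict to a curve. Let $C$ be a general complete intersection of $n-1$ divisors in a fixed multiple of $H$, chosen so that $C$ has genus $g\geq2$. If $E|_C$ is stable, then so is $E$. Indeed, by openness $E$ is then stable on a general curve of the family, and such a curve avoids the locus where a given saturated subsheaf is not a subbundle.

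Since $G$ is locally free at the generic point of $C$, the bundle $E|_C$ is the kernel of $\phi|_C$. For $m\gg0$ all sections of $G(m)|_C$ lift to $X$. By openness it is enough to find one surjection $\oo_C^{\oplus v}\to G(m)|_C$ with stable kernel.

Write $G|_C=\bar G\oplus\tais$, with $\bar G$ locally free of rank $\rho$ and $\tais$ a torsion sheaf. By hypothesis $\tais$ is locally generated by $r$ elements. Fix $a\geq0$ such that $\bar G(a)$ is globally generated and has degree greater than $2g-2$. Then $\rho-1$ general sections give an exact sequence
$$0\to\oo_C(-a)^{\oplus(\rho-1)}\to\bar G\to N\to0,$$
where $N$ is a line bundle with $H^1(C,N(a))=0$. Put $b=m-a$. By the degeneration (\ref{degen}) and openness, it suffices to find a surjection
\begin{equation}\label{target}
\oo_C^{\oplus v}\to\oo_C(b)^{\oplus(\rho-1)}\oplus N(m)\oplus\tais
\end{equation}
with stable kernel.

Pull back (\ref{bal}) by the map $C\to\pp^1$ given by two general sections of $\oo_C(1)$, and write $B_C$ for the pull-back of $B$. Since $g\geq2$, there is a stable bundle $K$ of rank $r$ on $C$ with determinant $\det(G(m)|_C)^{-1}$ \cite{ses}. Choose a bundle $K^+\supset K$ with $K^+/K\cong\tais$. Writing $h=\deg\oo_C(1)$, we have
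$$\mu_{\max}(K^+)\leq\mu(K)+\operatorname{length}\tais=-\frac{\rho h}{r}\,m+O(1).$$
Now $\rho/r>(\rho-1)/(r+1)$. So for $m\gg0$ the bundle $\shom(K^+,B_C)=\bigoplus_j(K^+)^\vee(-e_j)$ has minimal slope greater than $2g-1$, and is globally generated.

By the dimension count a general map $K^+\to B_C$ is the inclusion of a subbundle. Comparing determinants, we see that the quotient is $N(m)$. Hence $B_C/K\cong N(m)\oplus\tais$. The surjection $B_C\to N(m)\oplus\tais$ extends to $\oo_C^{\oplus v}$, because
$$\Ext^1(\oo_C(b),N(m)\oplus\tais)=H^1(C,N(a))=0.$$
Together with the map in (\ref{bal}), this extension gives a surjection (\ref{target}) with kernel $K$.

\medskip
\emph{Proof of} (ii). The divisibility condition depends only on $m$ modulo $r$, so we fix a residue class in which it holds. Choose $m_1$ in this class and a very ample line bundle $L_1$ with $L_1^{\otimes r}=\det(G(m_1))$. Fix $a\geq0$ such that $G(a)\otimes L_1^{\otimes(1-r)}$ is globally generated. Then $G(a)$ is globally generated too, and $\rho-1$ general sections give an exact sequence
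\begin{equation}\label{bour}
0\to\oo_X(-a)^{\oplus(\rho-1)}\to G\to N\to0,
\end{equation}
where $N$ is invertible on a big open set. The sheaf $N'=N(a)\otimes L_1^{\otimes(1-r)}$ is globally generated. Its determinant is
$$L_2=\det(G(a))\otimes L_1^{\otimes(1-r)}=L_1(\rho(a-m_1)).$$
Choose two general sections of each of $\oo_X(1)$, $L_1$ and $N'$. On a big open set $X^\circ$, on which $N$ is invertible, they define a morphism
$$\pi\colon X^\circ\to Y=\pp^1\times\pp^1\times\pp^1.$$
It pulls back $\oo(1,0,0)$, $\oo(0,1,0)$ and $\oo(0,0,1)$ to $\oo_X(1)$, $L_1$ and $N'\cong L_2$ respectively.

For $m$ in the given class, put
$$b=m-a,\qquad l_1=\frac{\rho(m-m_1)}{r},\qquad l_2=l_1-\rho(a-m_1),\qquad L=L_1(l_1)=L_2(l_2).$$
Then $L^{\otimes r}=\det(G(m))$ and $(r-1)l_1+l_2=\rho b$. On $Y$ consider the pull-back of (\ref{bal}) from the first factor, and the bundle
$$\Lambda=\oo(-l_1,-1,0)^{\oplus(r-1)}\oplus\oo(-l_2,0,-1),\qquad\pi^*\Lambda\cong(L^{-1})^{\oplus r}.$$
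Both $l_1$ and $l_2$ are $\rho m/r+O(1)$, so for $m\gg0$ they exceed all the $e_j$. Thus $\shom(\Lambda,B)$ is globally generated. By the dimension count on $X^\circ$, a general map $\sigma\colon\Lambda\to B$ pulls back to the inclusion of a subbundle on a big open set, which we again call $X^\circ$. The maximal minors of $\sigma$ define a map
$$\psi\colon B\to\det B\otimes(\det\Lambda)^{-1}=\oo(b,r-1,1).$$
On $X^\circ$, the map $\pi^*\psi$ is a surjection onto $\pi^*\oo(b,r-1,1)=N(m)$, with kernel $\pi^*\Lambda$. Since $H^1(Y,\oo(0,r-1,1))=0$, the map $\psi$ extends to $\oo_Y^{\oplus v}$. We obtain a map
$$\oo_Y^{\oplus v}\to\oo(b,0,0)^{\oplus(\rho-1)}\oplus\oo(b,r-1,1).$$
Its entries are multihomogeneous polynomials, and those in the last row are linear in the third pair of variables. Substituting our three pairs of sections, we get a map defined on the whole of $X$,
$$\phi_0\colon\oo_X^{\oplus v}\to\oo_X(b)^{\oplus(\rho-1)}\oplus N(m).$$
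On $X^\circ$ it is surjective, with kernel $(L^{-1})^{\oplus r}$.

Apply the degeneration (\ref{degen}) to (\ref{bour}). Let $U\subset X\times T$ be the open set where $\mathcal G$ is locally free and the universal map is surjective, and let $\mathcal K$ be the kernel on $U$. For $t_0=(0,\phi_0)$, the set $U_{t_0}$ contains $X^\circ$. The isomorphism $\mathcal K_{t_0}\cong(L^{-1})^{\oplus r}$ extends from $X^\circ$ to $U_{t_0}$, by normality. Replace $T$ by the open set where $U_t$ is big. Then Lemma \ref{spec} and (i) show that the kernel is totally stable for very general $(\tau,\phi)$. For $\tau\neq0$ the kernel depends only on $\phi\in\Hom(\oo_X^{\oplus v},G(m))$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Construct $G_{\ell-1}$ as in Lemma \ref{generic}. It satisfies the hypotheses of Proposition \ref{kernel} with $v=r_{\ell-1}$ and $r=r_\ell$. This gives (i).

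Under the hypotheses of (ii), the sheaf $G_{\ell-1}$ is torsion free. We have
$$(-1)^\ell c_1(E)=c_1(F)+\sum_{i<\ell}(-1)^ir_im_iH.$$
Each $m_i$ may be any sufficiently large integer, so we can prescribe the $m_i$ modulo $r_\ell$ in such a way that $c_1(E)\in r_\ell\Pic(X)$. Since $c_1(G_{\ell-1}(m_{\ell-1}))=-c_1(E(m_{\ell-1}))$, Proposition \ref{kernel}(ii) applies.
\end{proof}

\subsection{Totally stable generators over countable fields}

Over a countable field there may be no very general point, and Lemma \ref{spec} is not available. For the statements on generation we can replace it by an arithmetic argument. It rests on the observation, used by Hoffmann and Stuhler \cite{hs} and by Lieblich \cite{lie}, that generically simple modules over an Azumaya algebra are automatically semistable.

\begin{prop}\label{count}
Suppose that $\kk$ is not algebraic over a finite field. Let $G$ be a vector bundle of rank $\rho\geq1$, and let $r\geq n$. For $m\gg0$ there is an exact sequence
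$$0\to E\to\oo_X^{\oplus r(\rho+1)}\to G(m)^{\oplus r}\to0$$
with $E$ totally stable of rank $r$. Consequently $K(X)$, as a group, and $\mathcal D^b(X)$, as a triangulated category, are generated by totally stable bundles of ranks $1$, $n$ and $n+1$.
\end{prop}

\begin{proof}
The field $\kk$ contains the algebraic closure $k_1$ of a global field. Choose a finitely generated extension of $k_1$ in $\kk$ over which $X$, $H$, $G$ and a finite set of divisors generating the N\'eron--Severi group are defined. The function field of the model of $X$ is that of a $k_1$-variety, which has a smooth point. Descending further, we find fields $k_0\subset k\subset\kk$ with the following properties: $k_0$ is a global field; the above data are defined over $k$; and the function field $\Omega$ of $X_k$ is that of a $k_0$-variety with a smooth rational point.

By class field theory there is a central division algebra $\Delta_0$ of degree $r$ over $k_0$. Expansion at the smooth point embeds $\Omega$ in a field $k_0((z_1))\cdots((z_\nu))$, over which $\Delta_0$ remains a division algebra. So, with $\Delta=\Delta_0\otimes_{k_0}k$, the algebra $\Delta\otimes_k\Omega$ is a division algebra.

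Let $W=\Hom(\oo_{X_k}^{\oplus(\rho+1)},G_k(m))$. An element $\phi\in\Delta\otimes_kW$ defines, by left multiplication, a map of sheaves of right $\Delta$-modules
\begin{equation}\label{twist}
\Delta\otimes_k\oo_{X_k}^{\oplus(\rho+1)}\to\Delta\otimes_kG_k(m).
\end{equation}
An isomorphism $\Delta\otimes_k\kk\cong M_r(\kk)$ makes $\Delta\otimes_kW$ a $k$-form of the vector space $\Hom(\oo_X^{\oplus r(\rho+1)},G(m)^{\oplus r})$. As $k$ is infinite, this form is Zariski dense. By Proposition \ref{kernel}(i), applied to $G^{\oplus r}$, we can choose $\phi$ so that the corresponding map on $X$ is surjective with stable kernel $E$.

Over $\kk$, the map (\ref{twist}) is the sum of $r$ copies of that map. So its kernel $\mathcal E$ satisfies $\mathcal E_\kk\cong E^{\oplus r}$. In particular $\mathcal E$ has rank $r^2$, and its generic fibre is a simple module over $\Delta\otimes_k\Omega$.

Let $A$ be an ample divisor on $X$. Up to numerical equivalence it is defined over $k$. The maximal destabilizing subsheaf of $\mathcal E$ for $A$ is saturated and preserved by all automorphisms, hence by $\Delta$. It is therefore equal to $\mathcal E$. Semistability is preserved by field extensions (cf. \cite[Theorem 1.3.7]{hl}), so $E$ is semistable for every $A$.

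Now let $S\subset E$ have rank $0<s<r$, and put $\xi=sc_1(E)-rc_1(S)$. The function $A\mapsto\xi\cdot A^{n-1}$ is nonnegative on the real ample cone, which is open. If it vanishes at an ample divisor $A$, so does its derivative in the direction $\xi$, that is, $\xi^2\cdot A^{n-2}=0$. By the Hodge index theorem $\xi$ is then numerically trivial. This contradicts $\xi\cdot H^{n-1}>0$. Hence $E$ is totally stable.

For the last assertion take $r=n$ and $r=n+1$, and twist the sequences by $\oo_X(-m)$. The subgroup, respectively the triangulated subcategory, generated by the totally stable bundles of ranks $1$, $n$ and $n+1$ then contains $G^{\oplus n}$ and $G^{\oplus(n+1)}$. It therefore contains $G$. As $X$ is smooth, vector bundles generate both $K(X)$ and $\mathcal D^b(X)$.
\end{proof}

\end{document}
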